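\documentclass[aps,prl,onecolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{The possible Adam-Gibbs exponents in 2, 3, 4 and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relaxation times of glass formers are often fitted to a generalized Adam-Gibbs
relation, $\ln\tau\propto(TS_c)^{-\alpha}$, and the fitted exponent varies with
the model and with the spatial dimension $D$. We determine which exponents are
possible for spin systems with bounded, finite-range interactions, defining the
configurational entropy $S_c$ by the Franz-Parisi potential. The mosaic
exponents $\theta$ and $\psi$ cannot exceed $D-1$, and neither can
$\alpha=\psi/(D-\theta)$. Our main result is the converse. For every $D\ge2$
and all $0<\theta,\psi\le D-1$ we construct a Hamiltonian, with hierarchically
arranged couplings, and prove that it has these exponents at an ideal glass
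transition at positive temperature, where $S_c$ vanishes linearly. In 3 and 4
dimensions the Adam-Gibbs relation can therefore hold up to constant factors,
or fail in either direction. In 2 dimensions it is an upper bound on $\ln\tau$,
which is attained up to logarithms.
\end{abstract}

\maketitle

Thermodynamic theories of the glass transition attribute the rapid growth of
the relaxation time $\tau$ on cooling to a loss of configurational entropy
$S_c$. Their best known prediction is the Adam-Gibbs (AG) relation
$\ln\tau\propto1/TS_c$ \cite{AG}, which gives the Vogel-Fulcher law if $S_c$
vanishes linearly at a Kauzmann temperature $T_K$. The role of the spatial
dimension $D$ in this relation has been examined mainly by simulations, which
cover a limited range of $S_c$. The purpose of this work is to find exactly
what restrictions $D$ imposes in systems with short-range interactions.

Adam and Gibbs assumed that a rearranging region has a fixed number of states
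and a barrier proportional to its volume. The random first order transition
(RFOT) theory \cite{KTW,BB} allows a region of the mosaic size $\xi$ to have
entropy of order $\xi^\theta$ and a barrier of order $\xi^\psi$. Omitting
factors that are regular at $T_K$,
\begin{equation}
S_c\sim\xi^{\theta-D},\qquad \ln\tau\sim\xi^{\psi}\sim S_c^{-\alpha},\qquad
\alpha=\frac{\psi}{D-\theta}.
\label{rfot}
\end{equation}
The AG assumptions are $\theta=0$, $\psi=D$. Kirkpatrick, Thirumalai and
Wolynes proposed $\theta=\psi=D/2$ \cite{KTW}, while calculations in the Kac
limit give $\theta=\psi=D-1$ \cite{Franz}. Droplet arguments for spin glasses
suggest $\theta\le\psi\le D-1$ \cite{FH}.

Numerical work has not decided among these proposals. Sengupta {\it et al.}
\cite{SKDS} found $\alpha=1$ adequate in 3 and 4 dimensions. In 2 dimensions
they obtained $\alpha=0.43$--$0.67$ for one liquid and $\alpha=2.1$ for
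another. Deviations in 2 dimensions persist after corrections for anharmonicity
and long wavelength fluctuations \cite{Nath}. At lower temperatures, Ozawa
{\it et al.} \cite{Ozawa} estimated $\alpha=0.24$--$0.72$ in 3 dimensions and
$\alpha=1.89$ in 2 dimensions. Estimates of $(\theta,\psi)$ for $D=3$ include
$(2,1)$ \cite{Cammarota} and about $(1.5,0.8)$ \cite{Ozawa}, both with
$\psi<\theta$.

Rigorous results are fewer. Montanari and Semerjian proved $\ln\tau\le C\xi^D$
for the point-to-set length \cite{MS}. Super-Arrhenius laws are known for
kinetically constrained \cite{HMT} and plaquette \cite{BHM} models, with the
divergence at $T=0$. Expander codes have provable glass order on non-Euclidean
graphs \cite{Placke}, and they can be embedded in $D$ dimensions with optimal
energy barriers \cite{LWH}. Thermally stable memories have also been designed
in low dimensions \cite{memories}. These results do not say which exponents can
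occur in Eq.~(\ref{rfot}) as a system is cooled to a transition.

In this letter we prove that positive exponents $\theta$ and $\psi$ can occur
if and only if neither exceeds $D-1$. Necessity is the expected half of this
statement, and its proof is short. Most of the letter concerns sufficiency.

We consider $N$ Ising spins $\sigma_x$ placed on $\mathbb Z^D$, $D\ge2$, with
Hamiltonian $H=-\sum_AJ_A\prod_{x\in A}\sigma_x$. The number of spins per site
and the couplings $|J_A|$ are bounded, and each set $A$ has diameter at most
$R$ in the maximum norm. These bounds do not depend on $N$. We write $\mu$ for
the Gibbs measure at $T=1/\beta\le2$ and $\langle\cdot\rangle$ for equilibrium
averages. The symbols $c$ and $C$ denote positive constants independent of $N$
and $T$, and $a\asymp b$ means $cb\le a\le Cb$.

All observables are defined from the overlap
\[
Q(\sigma,\sigma')=\frac1N\sum_xf_x(\sigma)f_x(\sigma'),\qquad
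f_x=\sigma_x-\langle\sigma_x\rangle .
\]
Each spin is updated at unit rate by the heat-bath rule. The relaxation time
$\tau$ is the first time at which
$q(t)=\langle Q(\sigma(0),\sigma(t))\rangle\le1/e$. For a set $\Lambda$ of
spins, let $E_\Lambda$ be the thermal average over $\Lambda$ with all other
spins frozen. The cavity overlap $q_x(\Lambda)=\langle(E_\Lambda f_x)^2\rangle$
decreases as $\Lambda$ grows. The point-to-set length $\xi$ \cite{BB,MS} is the
smallest integer radius for which cubic cavities $\Lambda_x$ centred on $x$
give $N^{-1}\sum_xq_x(\Lambda_x)\le1/3$.

The configurational entropy is defined as the free energy cost, per spin and in
units of $T$, of keeping the system close to an equilibrium reference
configuration \cite{FP,BC}:
\begin{equation}
S_c=\frac1N\min_\pi I(\pi),\qquad
I(\pi)=\sum_{\sigma,\sigma'}\pi(\sigma,\sigma')
\ln\frac{\pi(\sigma,\sigma')}{\mu(\sigma)\mu(\sigma')} .
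\label{sc}
\end{equation}
The minimum is over joint distributions in which $\sigma$ has law $\mu$ and $Q$
has mean at least $1/3$. This is the quenched Franz-Parisi potential in its
Legendre form. It is a static quantity, and it requires no choice of basins.

Our results are the following two statements.

(I) {\it For every such system with $\xi\ge1$,}
\begin{equation}
S_c\le\frac C\xi,\qquad \ln\tau\le\frac{C\xi^{D-1}}T,\qquad
\mbox{\it and hence}\qquad \ln\tau\le\frac{C}{TS_c^{D-1}} .
\label{I}
\end{equation}

(II) {\it Let $0<\theta,\psi\le D-1$. There are temperature independent
Hamiltonians in this class, on a sequence of growing cubes, such that for all
$T$ in an interval just above $T_K=1$, and all $N$ large enough for the given
$T$,}
\begin{equation}
S_c\asymp T-T_K\asymp\lambda^\theta/\xi^{D},\qquad \ln\tau\asymp\lambda^\psi .
\label{II}
\end{equation}
{\it Here $\lambda=\xi$ if both exponents are less than $D-1$, and
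$\lambda=\xi/(\ln\xi)^{2D+7}$ otherwise. For $1/2\le T\le T_K$ one has
$S_c\to0$ and $\xi,\tau\to\infty$ as $N\to\infty$.}

We first prove (I). As in the bound on the capacity of local codes \cite{BPT},
divide space into cells by walls of thickness $R$, repeated with period $\xi$
in each direction. For some position of the walls they contain at most
$NDR/\xi$ spins. Let $\sigma'$ agree with $\sigma$ on the walls and be
resampled elsewhere. Different cells do not interact, and each cell lies within
distance $\xi-1$ of any of its spins. By the definition of $\xi$, the mean
overlap therefore exceeds $1/3$. Since $I(\pi)$ equals the entropy of the wall
spins, $S_c\le DR\ln2/\xi$.

For the time scale we use canonical paths \cite{BKMP}. Order the spins of
$\Lambda$, and suppose that at most $\omega$ terms of $H$ couple any initial
segment to the rest of $\Lambda$. With the exterior frozen, join two
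configurations $a,b$ by flipping the spins where they differ, in order. An
intermediate configuration $a'$ agrees with $b$ on an initial segment and with
$a$ on the rest. Let $b'$ be the opposite mixture. Then
$\mu(a)\mu(b)\le e^{C\beta\omega}\mu(a')\mu(b')$, and for a given step of the
path, $b'$ determines $a$ and $b$. Paths have at most $|\Lambda|$ steps and
flip rates are at least $e^{-C\beta}$. The Cauchy-Schwarz inequality along the
paths gives, for every function $F$,
\[
\langle(F-E_\Lambda F)^2\rangle\le\tau_\Lambda\,\mathcal E(F),\qquad
\tau_\Lambda=|\Lambda|e^{C\beta(\omega+1)},
\]
where $\mathcal E$ is the Dirichlet form of the full dynamics.

Take for $F$ the mean of $f_x$ at time $t$ given the initial configuration, and
put $C_x(t)=\langle f_xF\rangle$. The spectral representation gives
$0\le C_x(t)\le1$, $\langle F^2\rangle=C_x(2t)\le C_x(t)$ and
$\mathcal E(F)\le1/(2et)$. Splitting $F$ into $E_\Lambda F$ and a remainder, we
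get $C_x\le\sqrt{q_x(\Lambda)C_x}+\sqrt{\tau_\Lambda/(2et)}$. Bounding the
geometric mean by the arithmetic mean yields
\begin{equation}
C_x(t)\le q_x(\Lambda)+\sqrt{\tau_\Lambda/t}.
\label{decay}
\end{equation}
A cube of radius $\xi$ in lexicographic order has $\omega\le C\xi^{D-1}$.
Averaging Eq.~(\ref{decay}) over $x$ and using $1/3<1/e$ completes the proof
of (I).

We now describe the models used for (II). They contain rearranging regions at
levels $n\ge n_0$. In a box of side about $2^n$, the regions of level $n$ hold
about $\lambda_n^\theta$ bits, protected by barriers of order $\lambda_n^\psi$.
Below a temperature $T_n$, the bits of level $n-1$ become copies of those of
level $n$. Entropy is thus lost in a cascade, as in the generalized random
energy model \cite{GREM}.

Let $\lambda_n=2^n$ in the first case of (II) and $\lambda_n=2^n/n^{2D+7}$ in
the second. Writing $[y]$ for the largest power of two not exceeding $y$, set
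\begin{gather*}
\delta_n=\lambda_n^\theta2^{-Dn},\qquad T_n=1+\delta_n,\qquad
W_n=[n^{2D+3}],\qquad r_n=[n^{2D+1}],\qquad v_n=\lceil\ln n\rceil,\\
b_n=\lambda_n^\psi/n^{2D+3},\qquad B_n=2\lceil b_n\rceil,\qquad
\kappa_n=[\min(\lambda_n^\theta,b_n)],\qquad
m_n=[\max(1,\lambda_n^\theta/b_n)],\qquad k_n=m_n\kappa_n .
\end{gather*}
We first choose a large coupling $J$, depending only on $D$, and then a large
$n_0$. For $n\ge n_0$ the sequences $\kappa_n$ and $m_n$ are nondecreasing, and
\begin{equation}
\lambda_n^\theta/4<k_n\le\lambda_n^\theta,\qquad B_nW_n\asymp\lambda_n^\psi,
\qquad c\,\delta_n\le\delta_{n+1}\le\delta_n/2 .
\label{par}
\end{equation}
The ratio $k_n/k_{n-1}$ is a power of two smaller than $2^{D+1}$, so it divides
$2^D$.

A {\it strip} of width $w$ is a rectangle of spins with $w$ rows and at least
$w$ columns, with ferromagnetic nearest neighbour coupling $J$. A {\it check}
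of height $v$ acts on one chosen column in each of one or more strips. It
consists of $v$ terms $-J\prod\sigma$, the $j$th being the product of the $j$th
spins of these columns.

We use the following property of expander codes \cite{SS}. There are constants
$\Delta$ and $\rho>0$ such that, for every large even $B$, there exist $B/2$
parity constraints on $B$ signs with two properties. First, each constraint
involves at most $\Delta$ signs, and each sign occurs in fewer than $\Delta$
constraints. Second,
\begin{equation}
\mbox{a word at distance $d\le\rho B$ from a solution violates at least $d$
constraints.}
\label{exp}
\end{equation}
(In a random bipartite graph with degrees 8 and 16, with high probability any
$d\le\rho B$ signs touch more than $6d$ constraints, hence more than $4d$
exactly once.) At least $B/2$ of the signs can be chosen freely, and they
determine the others. For $B=B_n$ we keep $\kappa_n$ of these signs free, and
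fix the remaining free signs to $+1$ by one-sign constraints. This preserves
Eq.~(\ref{exp}). A {\it region} of level $n$ is obtained by replacing each sign
by a strip of width $W_n$, and each constraint by a check of height $W_n$. The
$\kappa_n$ strips of the free signs are its {\it ports}. This is a thickened
form of the subdivided codes of Refs.~\cite{LWH}.

A box of level $n$ contains $m_n$ regions of level $n$ and, if $n>n_0$, also
$2^D$ boxes of level $n-1$. Divide the ports of each level $n$ region into
groups of $\kappa_{n-1}$. To each group assign $2^Dk_{n-1}/k_n$ regions of
level $n-1$, using each such region once. Join the ports of each assigned
region one to one to those of the group, by {\it links} of level $n$. The
regions then form trees, and so do the ports. Finally, attach a fixed number of
{\it probe} spins to each port of level $n_0$, each by a single bond $J$. Every
probe has one ancestor port at each level, and all ports of a given level have
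equally many probes below them. The whole system is one box of large level.

A link of level $n$ is a chain of $n+1$ strips of width $v_n$ and length $W_n$.
Checks of height $v_n$ join its two extreme columns to the two ports. The
facing columns of consecutive strips are also joined by checks of height $v_n$,
which we call {\it gates}. The level $n$ links of a box are divided into
{\it bundles} of $r_n$ links. Each bundle has a {\it switch}, which is a strip
of width $W_n$ containing $M_n\asymp n/\delta_n$ spins $s_y$. Each gate of the
bundle is assigned a column of the switch, these columns being at least $W_n$
apart. The $j$th term of the gate is multiplied by $\nu_y=(1+s_y)/2$, where $y$
is the $j$th spin of that column. A link is {\it cut} if all terms of one of
its gates are absent. Each switch spin also has a companion spin $s'_y$, with
energy $\nu_y(h-Js'_y)$. Summing over the companion gives a weight proportional
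to $e^{g\nu_y}$, where
\begin{equation}
g(\beta)=\ln\cosh\beta J-\beta h .
\label{g}
\end{equation}
The constant $h$ of each bundle is fixed below.

For each port $i$ we define a spin flip $G_i$. Take the solution of the
constraints that equals $-1$ at $i$ and $+1$ at the other ports of its region,
and flip the strips where it equals $-1$. Flip also the links descending from
$i$, and apply $G_{i'}$ for each port $i'$ at their lower ends. At level $n_0$,
flip the probes of $i$ instead. Then $G_i$ reverses exactly the probes below
$i$. It changes no term of $H$ outside the check joining $i$ to its upward
link. If that link is cut, we may also flip its part below the lowest empty
gate, and obtain an exact symmetry $\tilde G_i$. Ports of the top level have no
upward link, so $\langle\sigma_x\rangle=0$ for every probe.

We must verify that this system fits into $\mathbb Z^D$. Put the $2^D$ lower
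boxes at the corners of a level $n$ box, separated by gaps of width
$\ell_n=\lceil2^n/n^2\rceil$. The sides obey $L_n=2L_{n-1}+\ell_n$, with
$L_{n_0}=2^{n_0}$, so $L_n\asymp2^n$. Call the central cube of side $\ell_n$
the hub. It contains a cube of the grid of spacing $W_n$, with
$p\asymp\ell_n/W_n$ vertices per side. The number of level $n$ strips and
checks in the box is at most $Cn\max(\lambda_n^\theta,b_n)=o(p^{D-1})$, by our
choice of $\lambda_n$. A strip is laid along a lattice path $\gamma$ by placing
the $j$th spin of column $i$ at $\gamma(i)+j(1,\dots,1)$. Every point of the
paths used at level $n$ will have a coordinate divisible by
$W_{n-1}\ge W_n/2$. A given site can then arise from only a bounded number of
values of $j$. It is therefore enough that the paths visit each site a bounded
number of times.

In a grid cube, any list of pairs of surface vertices, in which each vertex
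occurs a bounded number of times, can be joined by such paths. Indeed, paths
with at most one bend carry each face one to one onto the bottom face, and the
list splits into a bounded number of matchings. Every permutation of the bottom
face is a product of at most $2Dp$ rounds of disjoint nearest neighbour
exchanges \cite{ACG}. We carry out $2D$ rounds in each layer and return
vertically.

Now take a path through all vertices of the bottom face in the hub, and choose
disjoint segments of it of the largest possible equal length, one for each
bundle. Lay the switch along its segment, and the links of the bundle
consecutively along the first part of the same segment. The switch then returns
through the vertical grid lines above the segment, making at each vertex a
detour that fills a face of an adjacent grid cell. It thereby acquires
$M_n\asymp\ell_n^Dr_n/k_{n-1}\asymp n/\delta_n$ spins, as required. Place the
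checks of the regions at distinct vertices of the bottom face, and route each
strip through the positions of its checks and link ends.

A port of level $n-1$ reaches this hub through a tube of width $\asymp\ell_n$.
The tube leaves the lower box along an axis through its centre, and stays in
the gaps of the two boxes. It is a chain of grid cubes, in each of which the
same routing applies. A site lies in at most one hub and $2^D+1$ tubes, so the
density is bounded. All terms other than probe bonds have range of order one,
and a port of level $n$ below the top level has diameter $\asymp2^n$. We spread
the probes over their level $n_0$ boxes, and take so many per port that they
make up at least $99\%$ of all spins.

We turn to the equilibrium properties, for $1/2\le T\le2$. Define
\[
\epsilon=e^{1-J/2},\qquad \zeta=2\epsilon^{1/4},\qquad
\eta=\sum_{l\ge1}(34\sqrt\epsilon)^l .
\]
For large $J$ we have $\zeta\le e^{-2D-10}$, and $J\eta$ is as small as we
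wish. With the switches frozen, all terms present among the strips and probes
are ferromagnetic with strength $J$. Following Ref.~\cite{ES}, declare each
satisfied term open with probability $1-e^{-2\beta J}$. The law of the open set
is a Bernoulli law weighted by the number of configurations that satisfy all
open terms. One more open term at most halves this number. Hence
\begin{equation}
P(\mbox{a given term is not open}\mid\mbox{status of all other terms})
\le2e^{-2\beta J}\le\epsilon .
\label{fk}
\end{equation}
In particular, any $l$ given terms are all violated with probability at most
$\epsilon^l$.

A {\it contour} is a connected component of the violated bonds of a strip, two
bonds being adjacent if they lie on a common unit square. Flipping the spins on
one side of a contour erases it and changes no other bond. A strip of width $w$
is {\it intact} if all its contours have fewer than $w$ bonds, and {\it broken}
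otherwise. A contour with $l<w$ bonds misses some row and some column. All rows
and columns that it misses lie on one side, and we say that it encloses the
other side. It encloses at most $l$ spins of any column and at most $l^2$ in
all, in columns less than $w$ apart. A bond has at most six neighbours, so at
most $(6e)^l\le17^l$ contours of length $l$ contain a given bond. A contour
enclosing a given spin crosses its row within distance $l$, so there are at
most $34^l$ such contours. The {\it sign} of an intact strip is the common
value of its spins after all contours are erased. We assign the sign $+1$ to a
broken strip.

A check {\it fails} if its strips are intact and the product of their signs is
$-1$. Each of its terms that is present is then violated or contains an
enclosed spin. Suppose that it has height $v$ and that at least $v/2$ terms are
present. A failure is then witnessed by a family of violated terms of the check
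and contours enclosing its spins, of total size at least $v/2$. The sum of
$\epsilon^{\rm size}$ over such families is at most
$\epsilon^{v/4}\prod(1+\epsilon^{l/2})\le\epsilon^{v/4}e^{(\Delta+1)\eta v}$,
where the product runs over the possible members and $l$ is the size of a
member. A broken strip is witnessed by one contour of length at least $w$.
Summing over witnesses gives
\begin{equation}
P(\mbox{check fails})\le\zeta^v,\qquad
P(\mbox{strip is broken})\le(\mbox{number of its spins})\times\zeta^w .
\label{peierls}
\end{equation}

The central step is to show that every link of level $n$ satisfies
\begin{eqnarray}
P(\mbox{its two ports have the same sign})&\ge&1-n^{-2}
\qquad(T\le T_{n+1}),\label{on}\\
P(\mbox{it is cut})&\ge&1-n^{-2}\qquad(T\ge T_{n-1}).\label{off}
\end{eqnarray}
We drop the index $n$ on $W$, $M$, $r$ and $v$. Consider first an isolated
bundle with its switch, without the checks that join it to ports. Summing over
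the link spins multiplies the weight of the switch by a factor $Z_L(\nu)$. This
depends on $\Gamma=nrv=o(W)$ of the variables $\nu_y$, each of which changes
$\ln Z_L$ by at most $\beta J$. Treat $g$ as independent of $\beta$, and assume
for now that $|g|\le W/M$.

Erasing a switch contour of length $l$ multiplies the weight by at least
$e^{2\beta Jl-\beta Jl-l}\ge\epsilon^{-l}$. For $l<W$ this holds because the
contour encloses spins of at most one gate column, and $|g|l^2\le l$ since
$W^2\le M$. For $l\ge W$ it holds because $\Gamma\le l$ and $|g|M\le l$. So the
switch is broken with probability at most $M\zeta^W$. Erasure preserves the
sign of an intact switch, so the contour bounds also hold when we condition on
the switch being intact with a given sign.

Given the sign $+$, the sum over witnesses shows that a gate lacks more than
half of its terms with probability at most $\zeta^v$. Given the sign $-$, fix a
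gate and condition on all contours that enclose none of its $v$ switch spins.
There is then no further contour with probability at least
$1/\prod(1+\epsilon^l)\ge e^{-\eta v}\ge n^{-1/2}$, and in that case the gate
is empty. No contour encloses spins of two gates, so this bound can be applied
to the $n$ gates in succession. A given link remains uncut with probability at
most $e^{-\sqrt n}$.

It remains to control the sign. Let $\Phi(\beta,g)$ be the logarithm of the
ratio of the total weights of intact switches with signs $+$ and $-$. Then
\begin{equation}
|\Phi(\beta,0)|\le2J\Gamma,\qquad \partial_g\Phi\ge0.9M,\qquad
|\partial_\beta\Phi|\le0.1M .
\label{phi}
\end{equation}
The first bound follows by reversing the whole switch. The second holds because
each spin differs from the sign with probability at most $\eta$. For the third,
each of the at most $2M$ switch bonds is violated with probability at most
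$\eta$, which contributes at most $4J\eta M$. The number of link terms is
polynomial in $n$, hence $o(M)$.

At $\beta_n=1/T_n$, the function $\Phi$ therefore has a zero $g^*$ with
$|g^*|\le3J\Gamma/M$. We fix $h$ by requiring $g(\beta_n)=g^*$ in
Eq.~(\ref{g}). For large $J$ and $n$, this $h$ is close to $J-T_n\ln2$. It is
thus bounded, and $g'(\beta)=J\tanh\beta J-h\ge1/2$. Along the curve
$g(\beta)$, Eq.~(\ref{phi}) gives $d\Phi/d\beta\ge M/3$ as long as
$|g|\le W/M$. In the temperature ranges of Eqs.~(\ref{on}) and (\ref{off}) we
have $|\beta-\beta_n|\ge\delta_n/8$. Hence $|\Phi|\ge M\delta_n/24\ge cn$, and
$\Phi$ has the sign of $\beta-\beta_n$. With probability at least $1-n^{-3}$, a
given link thus has every gate at least half present if $T\le T_{n+1}$, and is
cut if $T\ge T_{n-1}$.

The same conclusion holds when $|g(\beta)|>W/M$. It holds at $g=\pm W/M$, where
Eq.~(\ref{phi}) gives $\pm\Phi\ge W/2$. By Griffiths' second inequality, the
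mixed second derivatives of $\ln Z_L$ in the $\nu_y$ are nonnegative. The law
of the switch therefore obeys the FKG inequality \cite{FV}. Raising $g$ makes
the first event, which is increasing in $\nu$, more likely. Lowering $g$ does
the same for the second, which is decreasing.

To pass to the full system we use an exchange argument, in the spirit of
Ref.~\cite{vdB}. Sample the full system and the isolated bundle independently.
By Eq.~(\ref{fk}), the bonds within a given column of a link are all open in
both samples with probability at least $(1-\epsilon)^{2v}\ge1/n$, whatever the
status of the other bonds. Except with probability $2re^{-W/n}\le n^{-3}$, the
first and last strips of every link of the bundle thus contain a column that is
uniform in each sample. Select the outermost such columns. Exchange between the
samples the switch, its companions, and the part of each link from one selected
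column to the other. Multiply each exchanged part of a link by the sign that
leaves its upper selected column unchanged. If the lower selected column is
thereby reversed, flip the rest of the link below it, and in the full system
also apply $G_i$ for its lower port $i$.

Every term of the two Hamiltonians either keeps its value or exchanges it with
its counterpart, and uniform columns stay uniform. The map is therefore a
measure preserving involution that exchanges the two switches. Their laws
differ by at most $n^{-3}$ in total variation, which proves Eq.~(\ref{off}). If
all gates of a link are at least half present, Eq.~(\ref{peierls}) shows that,
except with probability $n^{-3}$, its strips and ports are intact and none of
its checks fails. This proves Eq.~(\ref{on}).

Next we bound the lifetime of a region of level $n$. Let $u$ be the word formed
by the signs of its $B=B_n$ strips. Let $X$ be the number of its defects,
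meaning broken strips and failed checks. There are at most $3B$ possible
defects, and the region has at most $C2^{Dn}$ spins. Among any $y$ defects, at
least $y/(\Delta^2+1)$ have no strip in common, and so have disjoint witnesses.
The sums leading to Eq.~(\ref{peierls}) give
\[
P(X\ge y)\le2^{3B}\left(C2^{Dn}\zeta^W\right)^{y/(\Delta^2+1)},\qquad
\mbox{so that}\qquad P\left(X\ge\frac{\rho B}{2\Delta}\right)\le e^{-cBW}.
\]
They also give $P(X>0)\to0$ as $n\to\infty$. By stationarity, the expected
number of updates of the region before time $t$ that result in
$X\ge\rho B/(2\Delta)$ is at most $C2^{Dn}te^{-cBW}$.

Suppose that no such update occurs, and that $X=0$ at times $0$ and $t$. Then
$u(0)$ is a solution of the constraints. Each update changes at most one sign,
and $u$ violates at most $\Delta X$ constraints. By Eq.~(\ref{exp}) and
induction on the updates, the distance of $u$ from $u(0)$ is always at most
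$\Delta X<\rho B/2$. At time $t$ it is zero. Using Eq.~(\ref{par}), we conclude
that for large $n$
\begin{equation}
P\big(u(t)=u(0)\big)\ge0.99\qquad\mbox{for }t\le e^{c\lambda_n^\psi}.
\label{life}
\end{equation}

We can now evaluate $\xi$, $\tau$ and $S_c$. Let $T_{n+1}<T\le T_n$ with $n$
large, so that $T-T_K\asymp\delta_n$, and let the system have level at least
$n+2$. Equation (\ref{on}) applies at all levels up to $n-1$. If $u_x$ is the
sign of the level $n-1$ ancestor of a probe $x$, then
\begin{equation}
P(\sigma_x\ne u_x)\le\epsilon+2\eta+\sum_{j>n_0}j^{-2}\le0.01 .
\label{probe}
\end{equation}
Here $2\eta$ bounds the probability that a given spin of a port differs from
the sign of that port.

This has three consequences. First, the ancestor contains a spin $\sigma_y$ at
distance at least $c2^n$ from $x$. Any cavity that excludes $y$ has
$q_x\ge\langle\sigma_x\sigma_y\rangle^2\ge0.96^2$, so $\xi\ge c2^n$. Second,
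Eq.~(\ref{life}) at level $n-1$ gives $C_x(t)\ge0.94$ for all probes up to the
time stated there, so $\ln\tau\ge c\lambda_n^\psi$. Third, draw $\sigma'$ from
$\mu$ conditioned to have the same level $n-1$ port signs as $\sigma$. The mean
overlap is at least $0.99\times0.98^2$, and $I(\pi)$ is the entropy of these
signs. Their number is $\asymp N\delta_n$, so $S_c\le C\delta_n$. For
$1/2\le T\le1$ these three bounds hold for every large $n$ below the level of
the system, which proves the last assertion of (II).

For the opposite bounds we use Eq.~(\ref{off}), which applies at level $n+2$.
Let $i$ be the level $n+1$ ancestor of a probe $x$. Let $\Lambda$ consist of
the upward link of $i$, the region containing $i$, and all regions, links and
probes below that region. It contains no switch spins. When the upward link is
cut, $\tilde G_i$ acts within $\Lambda$ and reverses $\sigma_x$, so
$E_\Lambda\sigma_x=0$. Therefore $q_x(\Lambda)\le0.01$. The set $\Lambda$ lies
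in a box of level $n+2$, and spins other than probes contribute at most $0.01$
to the mean cavity overlap. Hence $\xi\le C2^n$.

Order $\Lambda$ as follows. Take first the upward link, then the strips of the
region, then its downward links, and then the subtrees below it one at a time
in the same way. Each strip and link is swept column by column. A term that
crosses an initial segment belongs to one column of the strip or link being
swept, or to a check or probe bond attached to a region on the current branch.
Thus $\omega\le C\sum_{j\le n+1}B_jW_j\le C\lambda_n^\psi$. Equation
(\ref{decay}) gives $q(t)\le0.02+e^{C\lambda_n^\psi}/\sqrt t$, and so
$\ln\tau\le C\lambda_n^\psi$.

Finally, let $N_p\asymp N\delta_n$ be the number of ports of level $n+1$. For
each of them, let $Y_i$ be the sum of $\sigma_x\sigma'_x$ over the probes below
it, so that $|Y_i|\le N/N_p$. Let $Y$ be the sum of $Y_i$ over those ports
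whose upward links are cut in $\sigma$. For these ports, applying $\tilde G_i$
to $\sigma$ reverses $Y_i$ alone. If $\sigma$ and $\sigma'$ are independent
with law $\mu$, it follows that
$\langle e^{zY}\rangle=\langle\prod_{i\,{\rm cut}}\cosh zY_i\rangle
\le e^{z^2N^2/(2N_p)}$.
Now take any $\pi$ allowed in Eq.~(\ref{sc}). Spins other than probes
contribute at most $0.04$ to the mean of $Q$, and uncut ports at most $0.01$.
So $Y$ has mean at least $N/4$ under $\pi$. The Gibbs variational inequality,
with $z=N_p/(4N)$, gives
\[
I(\pi)\ge\frac{zN}4-\frac{z^2N^2}{2N_p}=\frac{N_p}{32}.
\]
We have now shown that $S_c\asymp\delta_n$, $\xi\asymp2^n$ and
$\ln\tau\asymp\lambda_n^\psi$, which is Eq.~(\ref{II}). This completes the
proof of (II).

The consequences depend on the dimension. For $D\ge3$ the point
$\theta=\psi=D/2$ lies strictly inside the allowed range, and the corresponding
model satisfies
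\[
\ln\tau\asymp\frac1{TS_c}\asymp\frac1{T-T_K},\qquad
\xi\asymp(T-T_K)^{-2/D}.
\]
These are the AG relation, the Vogel-Fulcher law and the length scaling of
Ref.~\cite{KTW}, with no logarithmic corrections. They are not forced by the
dimension, however. The choice $\theta=\psi=\alpha D/(1+\alpha)$ gives
$\ln\tau\asymp(TS_c)^{-\alpha}$ for every $0<\alpha<3$ in 4 dimensions, and for
every $0<\alpha<2$ in 3 dimensions. The exponent pairs of
Refs.~\cite{Franz,Cammarota,Ozawa} are all realized, so $\psi\ge\theta$ is not
a general constraint. The original AG value $\psi=D$ is excluded.

In 2 dimensions Eq.~(\ref{I}) reads $\ln\tau\le C/(TS_c)$, whether $T_K$ is
positive or zero. The AG relation is therefore the extreme case. Every
$0<\alpha<1$ occurs at a positive $T_K$, and $\theta=\psi=1$ gives
$\ln\tau\asymp S_c^{-1}|\ln S_c|^{-22}$. Of the two kinds of deviation reported
in Ref.~\cite{SKDS}, the one with $\alpha<1$ can persist as $S_c\to0$ in our
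class of systems, and the one with $\alpha>1$ cannot.

We note the limits of these conclusions. They are proved for lattice systems and
for the entropy of Eq.~(\ref{sc}), whereas Ref.~\cite{SKDS} uses inherent
structures of continuum liquids. For liquids, our results suggest but do not
prove that the values $\alpha\approx2$ found in 2 dimensions are preasymptotic.
The models in (II) are designed, and they are not translation invariant. We do
not know whether translation invariance reduces the set of exponents. Our
estimates hold up to constant factors, and we make no claim about a jump of the
specific heat at $T_K$. We also leave open whether the logarithms can be
removed when $\theta$ or $\psi$ equals $D-1$.

In summary, for spin systems with bounded short-range interactions, the
positive RFOT exponents that can occur are exactly those with
$\theta,\psi\le D-1$, and the positive AG exponents are exactly those with
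$\alpha\le D-1$. All of them occur at an ideal glass transition at positive
temperature with a linearly vanishing configurational entropy. The value
$\alpha=1$ lies inside this range for $D\ge3$ and at its edge for $D=2$. A
theory that predicts particular exponents must therefore use properties of the
glass former beyond its dimension, the locality of its interactions and
dynamics, and the vanishing of $S_c$.

\end{document}
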